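\documentclass[a4paper,10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{standing}[thm]{Standing Assumption}

\renewcommand{\a}{\mathcal{A}}
\renewcommand{\b}{\mathcal{B}}
\newcommand{\gm}{\Gamma}
\newcommand{\h}{\mathcal{H}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\pf}{\noindent{\bf\emph{Proof:}} }
\newcommand{\pfof}[1]{\noindent{\bf\emph{Proof of Theorem \ref{#1}:}} }
\newcommand{\epf}{\qed\medskip}

\title{\bf Crossed products by Hecke pairs:\\ representation theory for arbitrary actions}
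\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palma described the representations of a crossed product by a Hecke pair $(G,\gm)$ for actions on Fell bundles that are $\gm$-good and have the $\gm$-intersection property. We prove a representation theorem that needs neither hypothesis. For $\gm$-good actions we give a second description, by bounded operators only, and a criterion for boundedness of the Hecke operators. For free actions we reduce covariance to relations that are linear in the Hecke operators, and we prove the Katayama duality proposed by Palma. We also find a Hecke pair for which $C^*(G,\gm)$ exists and differs from $C^*(L^1(G,\gm))$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The aim of this article is to remove the restrictions on the action from the representation theory of crossed products by Hecke pairs, and to find out when the unbounded operators of that theory are really needed.

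A subgroup $\gm$ of a group $G$ forms a \emph{Hecke pair} $(G,\gm)$ if it is commensurable with all its conjugates. The \emph{Hecke algebra} $\h(G,\gm)$ is then a substitute for the group algebra of $G/\gm$. Following work of Tzanev and of Laca, Larsen and Neshveyev \cite{LLN}, Palma \cite{P1,P2,Pmem} attached a $^*$-algebra $C_c(\a/\gm)\times^{alg}_\alpha G/\gm$ to an action of $G$ on a Fell bundle $\a$ over a discrete groupoid $X$. He assumes that the action is \emph{$\gm$-good} and has the \emph{$\gm$-intersection property}. His main theorem \cite[Theorem 3.40]{P1} matches the nondegenerate $^*$-representations of this algebra with pairs $(\pi,\mu)$. Here $\pi$ represents $C_c(\a/\gm)$, $\mu$ represents $\h(G,\gm)$ by possibly unbounded operators, and a covariance relation expands every product $\mu(\cdot)\pi(\cdot)\mu(\cdot)$ as a weighted triple sum.

Both hypotheses are restrictive. An action on a single $C^*$-algebra is $\gm$-good only if $\gm$ acts trivially. The intersection property can fail even when $\gm$ acts freely, and then $(\pi,\mu)$ need not determine the representation (Example \ref{ex:S3}). An extension of the theorem must therefore use other covariant data. We obtain three descriptions, which become more concrete as the action becomes more special.
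\begin{itemize}
\item \emph{Arbitrary actions} (Theorem \ref{thm:general}). Representations of the crossed product correspond to covariant representations in the classical sense, on spaces with a hermitian form that is positive on the $\gm$-fixed vectors. This covers every action on a Fell bundle over a discrete groupoid, on a $C^*$-algebra, or on a unital $^*$-algebra.
\item \emph{$\gm$-good actions} (Theorem \ref{thm:good}). Representations correspond to pairs $(\pi,V)$, where $V$ is a spherical function on $X^0\times G$ with values in the bounded operators. The covariance relation has one term on each side.
\item \emph{Free actions} (Theorem \ref{thm:free}). Palma's covariance relation follows from two relations that are linear in $\mu$.
\end{itemize}
The last result appears to be new even for $G$ acting on itself. In that case an Huef, Kaliszewski and Raeburn \cite[Proposition 1.4]{aHKR} characterize covariance by a matrix unit condition together with a support condition, and leave open whether the first suffices. We show that the second suffices and the first does not.

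In \cite[Section 3.4]{P1} the operators $\mu(f)$ are shown to be bounded if the crossed product is unital or $\h(G,\gm)$ is a $BG^*$-algebra. Theorem \ref{thm:bounded} gives a criterion in terms of the Hecke algebras of the stabilizers, which is necessary and sufficient in the setting of \cite{P1}. It yields boundedness, and existence of the full crossed product, for large classes of actions of every Hecke pair. Theorem \ref{thm:katayama} establishes the Katayama duality that is left for future work in \cite{P1,P2}.

The Hecke algebras treated in \cite{Penv} are $BG^*$-algebras, and the main theorem there on Hecke pairs gives $C^*(G,\gm)\cong C^*(L^1(G,\gm))$. We show that neither of these two properties implies the other, so that neither follows from the existence of $C^*(G,\gm)$. Nor does the existence of $C^*(G,\gm)$ imply that of full crossed products. We know of no earlier examples of this kind; see \cite{KLQ,Penv} for the problem of comparing these completions.

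Several ideas are borrowed. Hecke algebras with general coefficients go back to Baker and are studied by Waldron and Loveridge; see \cite{WL}. The construction behind Theorem \ref{thm:general} is the induction procedure of \cite{Hall,KLQ}, with coefficients and without positivity, in the spirit of the hermitian modules used for $p$-adic groups \cite{BM}. The product rule for $V$ is modelled on the functional equation of spherical functions. The use of matrix units comes from \cite{aHKR}, and the closed graph argument from \cite{P1}.

Section \ref{sec:prelim} fixes the notation. Sections \ref{sec:general}, \ref{sec:good} and \ref{sec:free} treat arbitrary, $\gm$-good and free actions, in this order. Section \ref{sec:examples} contains the two examples on enveloping $C^*$-algebras.

\section{Preliminaries}
\label{sec:prelim}

Groups and groupoids are discrete. A product of subspaces means the linear span of the products, and $\odot$ is the algebraic tensor product. If a vector-valued function $\varphi$ on a group $H$ is constant on the cosets of a subgroup of finite index, $\Av_{h\in H}\varphi(h)$ denotes its mean over these cosets.

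\subsection{Hermitian spaces and pre-$^*$-representations}

A \emph{hermitian space} is a complex vector space $\VV$ with a nondegenerate, possibly indefinite, hermitian form $(\cdot\mid\cdot)$, linear in the first variable. Its adjointable operators form a $^*$-algebra $L(\VV)$. If the form is positive, a $^*$-homomorphism into $L(\VV)$ is called a \emph{pre-$^*$-representation}. It is \emph{normed} if all its operators are bounded. A \emph{$BG^*$-algebra} is a $^*$-algebra that has only normed pre-$^*$-representations.

\begin{lemma}
\label{lem:ext}
\begin{itemize}
\item[i)] Let $E=E^2$ be a $^*$-ideal of a $^*$-algebra $B$, and $\Phi$ a nondegenerate $^*$-representation of $E$ on $\HH$. There is a unique pre-$^*$-representation of $B$ on $\WW=\Phi(E)\HH$ that agrees with $\Phi$ on $E$. We denote it by $\Phi$ too.
\item[ii)] Let $\WW$ be a dense subspace of a Hilbert space $\HH$ and $T\in L(\WW)$. If $S\in B(\HH)$ has range in $\WW$, then $TS\in B(\HH)$.
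\end{itemize}
\end{lemma}

\pf $i)$ Put $\Phi(b)\Phi(f)\xi=\Phi(bf)\xi$. The identity
\[
\langle\Phi(bf)\xi,\Phi(f')\eta\rangle=\langle\Phi(f)\xi,\Phi(b^*f')\eta\rangle
\]
shows that this is well defined and preserves adjoints. Uniqueness follows from $\WW=\Phi(E)\WW$.

$ii)$ If $\xi_n\to0$ and $TS\xi_n\to\eta$, then $\langle\eta,w\rangle=\lim\langle S\xi_n,T^*w\rangle=0$ for all $w\in\WW$. So $TS$ has closed graph. \epf

\subsection{Hecke algebras}

Throughout, $(G,\gm)$ is a Hecke pair. We put
\[
\gm^g=\gm\cap g\gm g^{-1},\quad L(g)=[\gm:\gm^g],\quad R(g)=L(g^{-1}),\quad \Delta(g)=L(g)/R(g).
\]
For commensurable subgroups the ratio $[H:K]:=[H:H\cap K]/[K:H\cap K]$ satisfies $[H:K][K:K']=[H:K']$, as one sees by computing all indices over $H\cap K\cap K'$. In particular $\Delta$ is a homomorphism.

The characteristic function of $\gm g\gm$ in $\h(G,\gm)$ is written $T_g$. We use the conventions of \cite{P1,P2}, so that $T_g^*=\Delta(g)T_{g^{-1}}$ and $\|\sum c_gT_g\|_1=\sum|c_g|L(g)$, with sums over double cosets. The completion in this norm is $L^1(G,\gm)$. The enveloping $C^*$-algebra of $\h(G,\gm)$, if it exists, is $C^*(G,\gm)$.

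\section{Crossed products for arbitrary actions}
\label{sec:general}

\subsection{Definition and basic properties}

Let $\alpha$ be an action of $G$ on a $^*$-algebra $D$. Let $E(D)$ be the space of finitely supported functions $f:G/\gm\to D$ with $f(\gamma g\gm)=\alpha_\gamma(f(g\gm))$ for $\gamma\in\gm$. We give it the operations of \cite[Section 3.1]{P1}:
\begin{align}
(f_1*f_2)(g\gm)&=\sum_{h\gm\in G/\gm}f_1(h\gm)\,\alpha_h(f_2(h^{-1}g\gm)),\label{eq:conv}\\
f^*(g\gm)&=\Delta(g)^{-1}\alpha_g(f(g^{-1}\gm))^*.\notag
\end{align}
This is a $^*$-algebra. Indeed, if $f$ is identified with the matrix $\big(\alpha_h(f(h^{-1}g\gm))\big)_{h\gm,g\gm}$, the operations become the matrix product and the conjugate transpose twisted by $\Delta$.

An element supported on $\gm g\gm$ is determined by its value at $g\gm$, which can be any element of the fixed point algebra $D^{\gm^g}$. In particular the elements supported on $\gm$ form a copy of $D^\gm$. We call $E(D)$ the \emph{crossed product of $D^\gm$ by $(G,\gm)$}. Note that $E(\mathbb C)=\h(G,\gm)$.

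\begin{standing}
\label{standing}
Every element of $D$ has a finite $\gm$-orbit, and $D^{\gm^g}=D^\gm D^{\gm^g}$ for all $g\in G$.
\end{standing}

The first requirement loses nothing, since the elements with finite $\gm$-orbit form a $G$-invariant $^*$-subalgebra with the same crossed product. The second holds whenever $D$ is unital, and we verify it below for all actions on Fell bundles.

Write $E=E(D)$ and $E^+=E(D^+)$, where $D^+=D\oplus\mathbb C$ is the unitization. Then $E^+$ contains $\h(G,\gm)$, and contains $E$ as a $^*$-ideal. Assumption \ref{standing} gives $E=D^\gm*E=E*D^\gm$. Hence a nondegenerate $^*$-representation $\Phi$ of $E$ on $\HH$ restricts to a nondegenerate $^*$-representation $\pi$ of $D^\gm$, and
\[
\WW:=\pi(D^\gm)\HH=\Phi(E)\HH.
\]
By Lemma \ref{lem:ext} it also gives a unital pre-$^*$-representation $\mu$ of $\h(G,\gm)$ on $\WW$. We call $(\pi,\mu)$ the \emph{pair associated to} $\Phi$.

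\subsection{Group actions on Fell bundles}

Let $\alpha$ be any action of $G$ on a Fell bundle $\a$ over a groupoid $X$, with source and range maps $\so,\ra$. As in \cite{P1}, $G$ acts on $X$ on the right, with $\alpha_g(\a_x)=\a_{xg^{-1}}$, and on sections by $\alpha_g(f)(x)=\alpha_g(f(xg))$. The stabilizer of $x$ is $\mathcal S_x$, and $K_x=K\cap\mathcal S_x$ for a subgroup $K$.

Let $\mathcal D(\a)$ be the space of sections $f$ such that
\begin{itemize}
\item $f$ is fixed by a subgroup of finite index in $\gm$;
\item the support of $f$ lies in finitely many $\gm$-orbits;
\item $\so$ and $\ra$ are finite-to-one on the support of $f$.
\end{itemize}
If $X$ is a point, then $\a$ is an arbitrary $C^*$-algebra with a $G$-action, and $\mathcal D(\a)$ consists of its elements with finite $\gm$-orbit.

\begin{prop}
$\mathcal D(\a)$ is a $G$-invariant $^*$-algebra under convolution, and it satisfies Assumption \ref{standing}.
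\end{prop}

\pf The third condition makes convolution sums finite, and the first and third pass to products. Suppose $f_1,f_2$ are fixed by a subgroup $K$ of finite index in $\gm$, and $\operatorname{supp}f_1=X_1K$ with $X_1$ finite. Then $f_1f_2$ is supported in $(X_1\cdot\operatorname{supp}f_2)K$, and $X_1\cdot\operatorname{supp}f_2$ is finite. Invariance under $G$ follows from the commensurability of the conjugates of $\gm$.

Now let $K=\gm^g$. It suffices to factor a nonzero $f\in\mathcal D(\a)^K$ supported on one orbit $xK$. Put $a=f(x)$ and $u=\ra(x)$. The group $K_x$ fixes $a$. It has finite index in $\gm_u$, because $\ra$ is finite-to-one on $xK$. So the $\gm_u$-orbit of $aa^*$ in the $C^*$-algebra $\a_u$ is finite. Its sum $c$ is $\gm_u$-fixed, and $aa^*\le c$.

We argue as in \cite[Proposition 1.4.5]{Ped}. For continuous real $\varphi$ we have $\|\varphi(c)a\|\le\|\varphi(c)c^{1/2}\|$. Hence $(c+1/n)^{-1/4}a$ converges to a $K_x$-fixed element $b\in\a_x$ with $c^{1/4}b=a$. Extend $c^{1/4}$ to a $\gm$-invariant section supported on $u\gm$, and $b$ to a $K$-invariant section supported on $xK$. Both lie in $\mathcal D(\a)$, and their product is $f$. \epf

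The action is \emph{$\gm$-good} if $\gm_{\so(x)}$ fixes $\a_x$ pointwise for every $x$. It has the \emph{$\gm$-intersection property} if $u\gm\cap ug\gm g^{-1}=u\gm^g$ for all $u\in X^0$ and $g\in G$.

Suppose the action is $\gm$-good, and let $H$ be a subgroup of a conjugate of $\gm$. Then $H_{\so(x)}=H_x=H_{\ra(x)}$, so $\so$ and $\ra$ are injective on $xH$. Each $a\in\a_x$ extends uniquely to an $H$-invariant section $[a]_{xH}$ supported on $xH$, and these sections span the algebra $C_c(\a/H)$ of \cite[Section 2]{P1}. Thus $\mathcal D(\a)^{\gm^g}=C_c(\a/\gm^g)$. Under the hypotheses of \cite{P1} we therefore have
\[
E(\mathcal D(\a))=C_c(\a/\gm)\times^{alg}_\alpha G/\gm,
\]
and \cite[Theorem 3.40]{P1} says that $\Phi\mapsto(\pi,\mu)$ is a bijection onto the covariant pre-$^*$-representations of \cite[Definition 3.24]{P1}.

\subsection{Representation theory}

We return to a general $D$ satisfying Assumption \ref{standing}.

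\begin{df}
A \emph{hermitian covariant representation} over a Hilbert space $\HH$ consists of a nondegenerate $^*$-representation $\pi$ of $D^\gm$ on $\HH$, a hermitian space $\VV$ that contains $\WW=\pi(D^\gm)\HH$ isometrically, a unital $^*$-homomorphism $\Pi:D^+\to L(\VV)$, and a representation $U$ of $G$ on $\VV$ preserving the form, such that
\begin{itemize}
\item[a)] $U_g\Pi(d)U_g^{-1}=\Pi(\alpha_g(d))$;
\item[b)] $\VV^\gm=\WW$, and $\Pi(d)w=\pi(d)w$ for $d\in D^\gm$ and $w\in\WW$;
\item[c)] the vectors $\Pi(d)U_gw$, with $d\in D^+$, $g\in G$, $w\in\WW$, span $\VV$.
\end{itemize}
Two of these with the same $\pi$ are identified if they are intertwined by a form-preserving linear bijection that is the identity on $\WW$.
\end{df}

\begin{thm}
\label{thm:general}
The formula
\[
\Phi(f)w=\sum_{g\gm\in G/\gm}\Pi(f(g\gm))U_gw\qquad(f\in E,\ w\in\WW)
\]
defines a bijection from the hermitian covariant representations over $\HH$ onto the nondegenerate $^*$-representations of $E$ on $\HH$. In particular this holds for $D=\mathcal D(\a)$ and every action of $G$ on $\a$.
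\end{thm}

The proof needs some notation and a lemma. Let $M$ be the space of all finitely supported functions $G/\gm\to D^+$, and $d\delta_g$ the function with value $d$ at $g\gm$ and zero elsewhere. Let $D^+$ act on $M$ by left multiplication, and $G$ by $h\cdot(d\delta_g)=\alpha_h(d)\delta_{hg}$. Then $M^\gm=E^+$, and $Q\xi=\Av_{\gamma\in\gm}\gamma\cdot\xi$ projects $M$ onto $E^+$. Formula \eqref{eq:conv} defines
\[
\xi*f=\sum_{h\gm}\xi(h\gm)\,(h\cdot f)
\]
for $\xi\in M$ and $f\in E^+$. The map $\xi\mapsto\xi*f$ commutes with the actions of $D^+$ and $G$, and hence with $Q$.

\begin{lemma}
\label{lem:Q}
$Q(d\delta_g)^*=Q(\alpha_{g^{-1}}(d^*)\delta_{g^{-1}})$ for $d\in D^+$ and $g\in G$.
\end{lemma}

\pf The element $Q(d\delta_g)$ is supported on $\gm g\gm$, and its value at $g\gm$ is $L(g)^{-1}\Av_{\gamma\in\gm^g}\alpha_\gamma(d)$. We have $g^{-1}\gm^gg=\gm^{g^{-1}}$ and $\Delta(g)/L(g)=1/L(g^{-1})$. So the adjoint is supported on $\gm g^{-1}\gm$, and its value at $g^{-1}\gm$ is $L(g^{-1})^{-1}\Av_{\gamma\in\gm^{g^{-1}}}\alpha_\gamma(\alpha_{g^{-1}}(d^*))$. \epf

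\pfof{thm:general} \emph{The map is well defined.} Given a hermitian covariant representation, define
\[
J:M\odot\WW\to\VV,\qquad J(d\delta_g\otimes w)=\Pi(d)U_gw.
\]
This map is onto and intertwines the actions of $D^+$ and $G$. For $f\in E^+$ the vector $\Phi(f)w:=J(f\otimes w)$ is therefore $\gm$-fixed, so it lies in $\WW$. Equivariance also gives $J(\xi*f\otimes w)=J(\xi\otimes\Phi(f)w)$, so $\Phi$ is multiplicative. Since $U$ preserves the form and $\gm$ fixes $\WW$,
\begin{equation}
\label{eq:compress}
\langle\Phi(Q\xi)w,w'\rangle=(J(\xi\otimes w)\mid w').
\end{equation}
The adjoint of $\Pi(d)U_g$ is $\Pi(\alpha_{g^{-1}}(d^*))U_{g^{-1}}$. So \eqref{eq:compress} and Lemma \ref{lem:Q} show that $\Phi$ is a pre-$^*$-representation of $E^+$ on $\WW$.

For $f\in E$ and $d\in D^\gm$, the operator $\Phi(f*d)=\Phi(f)\pi(d)$ is bounded by Lemma \ref{lem:ext} $ii)$. As $E=E*D^\gm$, we obtain a $^*$-representation of $E$ on $\HH$. It extends $\pi$, so it is nondegenerate.

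\emph{Injectivity.} By \eqref{eq:compress}, the form of $\VV$ pulls back under $J$ to
\begin{equation}
\label{eq:form}
(\xi\otimes w\mid c\delta_h\otimes w')=\big\langle\Phi\big(Q(h^{-1}\cdot(c^*\xi))\big)w,\,w'\big\rangle.
\end{equation}
By Lemma \ref{lem:ext} $i)$ the right side depends only on $\Phi|_E$. Since $J$ is onto and $\VV$ is nondegenerate, $\ker J$ is the radical of \eqref{eq:form}. Hence $\Phi|_E$ determines $\VV$, $\Pi$, $U$ and the inclusion $w\mapsto J(\delta_e\otimes w)$ of $\WW$.

\emph{Surjectivity.} Given $\Phi$, extend it to $E^+$ and define a sesquilinear form on $M\odot\WW$ by \eqref{eq:form}. The choice of $h$ in $h\gm$ is immaterial, because $Q$ is $\gm$-invariant. For $\xi=d\delta_g$ the argument of $\Phi$ is $Q(\alpha_{h^{-1}}(c^*d)\delta_{h^{-1}g})$. By Lemma \ref{lem:Q} its adjoint is $Q(\alpha_{g^{-1}}(d^*c)\delta_{g^{-1}h})$, so the form is hermitian. It is immediate from \eqref{eq:form} that $G$ preserves the form, and that multiplication by $d^*$ is adjoint to multiplication by $d$. The quotient $\VV$ by the radical thus carries $\Pi$ and $U$ satisfying a).

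The map $w\mapsto\delta_e\otimes w$ embeds $\WW$ isometrically in $\VV$, and c) holds. For $f\in E^+$ we have
\[
Q(h^{-1}\cdot(c^*f))=Q(h^{-1}\cdot(c^*\delta_e))*f,
\]
and hence $f\otimes w=\delta_e\otimes\Phi(f)w$ in $\VV$. By averaging, $\VV^\gm$ is the image of $E^+\odot\WW$. The last identity now gives b), and shows that $(\pi,\VV,\Pi,U)$ is sent to $\Phi$. \epf

\begin{rem}
In this picture $\mu(T_g)w=\sum_{h\gm\subseteq\gm g\gm}U_hw$. If the form is positive, then $\|\mu(T_g)\|\le L(g)$. So unbounded Hecke operators can only come from indefinite forms.
\end{rem}

\section{Crossed products for $\gm$-good actions}
\label{sec:good}

In this section $\alpha$ is a $\gm$-good action on $\a$, and the intersection property is not assumed. We write $Y=X^0$, $D=\mathcal D(\a)$, and $[a]=[a]_{x\gm}$ for $a\in\a_x$.

\subsection{Local Hecke operators}

Let $F$ be the $^*$-algebra of complex functions on $Y$ that have a finite $\gm$-orbit under the action $\alpha_g(\varphi)(u)=\varphi(ug)$. The rules $(\varphi f)(x)=\varphi(\ra(x))f(x)$ and $(f\varphi)(x)=f(x)\varphi(\so(x))$ make $D\oplus F$ a $^*$-algebra with ideal $D$. We compute in $E(D\oplus F)$. This algebra contains $E^+$ and $E(F)$, and has $E$ as a $^*$-ideal.

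For $k\in E(F)$ write $k(u,g)=k(g\gm)(u)$. Then
\[
(k*k')(u,g)=\sum_{h\gm}k(u,h)k'(uh,h^{-1}g),\qquad k^*(u,g)=\Delta(g)^{-1}\overline{k(ug,g^{-1})}.
\]
The \emph{class} of $(x,g)\in X\times G$ is the set $\{(x\gamma^{-1},\gamma g\gamma'):\gamma,\gamma'\in\gm\}$. For $u\in Y$, let $t_{u,g}\in E(F)$ be the characteristic function of the class of $(u,g)$. It is supported on $\gm g\gm$, and its value at $g\gm$ is $1_{u\gm^g}$. Put
\begin{gather*}
\ell(u,g)=|\gm_ug\gm/\gm|=[\gm_u:\gm_u\cap g\gm g^{-1}],\\
\kappa(u,g)=\big(\Delta(g)\,\ell(u,g)\,\ell(ug,g^{-1})\big)^{1/2},\qquad v_{u,g}=t_{u,g}/\kappa(u,g).
\end{gather*}
All of these depend only on the class of $(u,g)$, and $v_{u,e}=1_{u\gm}$.

\begin{lemma}
\label{lem:rel}
For $u\in Y$, $g,s\in G$ and $a\in\a_x$ we have
\begin{align}
v_{u,g}^*&=v_{ug,g^{-1}},\label{eq:r1}\\
v_{u,g}*v_{ug,s}&=\Av_{\gamma\in\gm_{ug}}v_{u,g\gamma s},\label{eq:r2}\\
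[a]*v_{\so(x),g}&=v_{\ra(x),g}*[\alpha_{g^{-1}}(a)].\label{eq:r3}
\end{align}
Moreover, the maps $a\mapsto[a]*v_{\so(x),g}$ identify $E$ with $\bigoplus_{(x,g)}\a_x$, where $(x,g)$ runs over representatives of the classes in $X\times G$.
\end{lemma}

\pf The formula for the involution gives $t_{u,g}^*=\Delta(g)t_{ug,g^{-1}}$, and \eqref{eq:r1} follows.

For \eqref{eq:r2} consider first $p_{u,g}=t_{u,g}/\ell(u,g)$. The function $p_{u,g}(u,\cdot)$ on $G/\gm$ is the probability measure $\Av_{\theta\in\gm_u}\delta_{\theta g}$. Since $u\theta g=ug$ for $\theta\in\gm_u$,
\[
(p_{u,g}*p_{ug,s})(u,\cdot)=\Av_{\theta\in\gm_u}\Av_{\gamma\in\gm_{ug}}\delta_{\theta g\gamma s}=\Av_{\gamma\in\gm_{ug}}p_{u,g\gamma s}(u,\cdot).
\]
All the elements involved vanish outside $u\gm\times G$ and are constant on classes. So the $p_{u,g}$ satisfy \eqref{eq:r2}. Now $v_{u,g}=\omega(u,g)^{1/2}p_{u,g}$, where
\[
\omega(u,g)=\Delta(g)^{-1}[\gm_u:g\gm_{ug}g^{-1}].
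\]
Multiplicativity of the index gives $\omega(u,gs)=\omega(u,g)\omega(ug,s)$, and $\omega=1$ on $Y\times\gm$. Hence $\omega(u,g\gamma s)=\omega(u,g)\omega(ug,s)$ for $\gamma\in\gm_{ug}$, which proves \eqref{eq:r2}.

The elements $[a]*t_{\so(x),g}$ and $t_{\ra(x),g}*[\alpha_{g^{-1}}(a)]$ are supported on $\gm g\gm$. Their values at $g\gm$ are
\[
[a]_{x\gm}\,1_{\so(x)\gm^g}\qquad\text{and}\qquad1_{\ra(x)\gm^g}\,[a]_{x(g\gm g^{-1})}.
\]
Both equal $[a]_{x\gm^g}$, because $\so$ is injective on $x\gm$ and $\ra$ is injective on $x(g\gm g^{-1})$. Goodness at $x$ and at $xg$ gives $\kappa(\so(x),g)=\kappa(\ra(x),g)$, so \eqref{eq:r3} holds.

Finally, the classes contained in $X\times\gm g\gm$ correspond to the orbits $x\gm^g$, and $D^{\gm^g}$ is the direct sum over these orbits of the spaces $\{[a]_{x\gm^g}:a\in\a_x\}$. This gives the last claim. \epf

Taking $g=e$ or $s=e$ in \eqref{eq:r2} gives $v_{u,g}=1_{u\gm}*v_{u,g}*1_{ug\gm}$. So $v_{u,g}*v_{u',s}=0$ unless $u'\in ug\gm$, and in that case we may take $u'=ug$ by changing the representative of the class of $(u',s)$. The $v_{u,g}$ therefore span a $^*$-algebra $\h_Y$, with one basis element for each class. If $\gm$ acts freely on $Y$, it is the convolution algebra of the groupoid used in \cite{LLN}. If $Y$ is a point, it is $\h(G,\gm)$, and $v_{u,g}=T_g/L(g)$.

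\subsection{Representation theory by bounded operators}

A nondegenerate $^*$-representation $\pi$ of $C_c(\a/\gm)$ on $\HH$ determines projections $P_u$ by $P_u\pi(d)=\pi(1_{u\gm}d)$. They depend only on $u\gm$, and are orthogonal for distinct orbits. By \cite[Lemma 3.27]{P1}, the space $\WW$ is the algebraic direct sum of the spaces $P_u\HH$. That lemma is Cohen's factorization theorem applied to the $C^*$-algebras $\a_u$, and it does not use the intersection property.

\begin{df}
A \emph{spherical covariant pair} on $\HH$ consists of such a $\pi$ and a map $V:Y\times G\to B(\HH)$ with the following properties:
\begin{itemize}
\item[(V1)] $V$ is constant on classes, and $V(u,e)=P_u$;
\item[(V2)] $V(u,g)^*=V(ug,g^{-1})$;
\item[(V3)] $V(u,g)V(ug,s)=\Av_{\gamma\in\gm_{ug}}V(u,g\gamma s)$;
\item[(V4)] $\pi([a])V(\so(x),g)=V(\ra(x),g)\pi([\alpha_{g^{-1}}(a)])$ for $a\in\a_x$.
\end{itemize}
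\end{df}

\begin{thm}
\label{thm:good}
For every $\gm$-good action, the formula
\begin{equation}
\label{eq:int}
\Phi([a]*v_{\so(x),g})=\pi([a])V(\so(x),g)
\end{equation}
defines a bijection from the spherical covariant pairs on $\HH$ onto the nondegenerate $^*$-representations of $E$ on $\HH$. The pair associated to $\Phi$ is $(\pi,\mu)$, where
\begin{equation}
\label{eq:mu}
\mu(T_g)w=\sum_{u\gm^g\in Y/\gm^g}\kappa(u,g)V(u,g)w\qquad(w\in\WW),
\end{equation}
and the sum is finite. If the action has the $\gm$-intersection property, then also
\begin{equation}
\label{eq:V}
V(u,g)=\kappa(u,g)^{-1}P_u\,\mu(T_g)P_{ug}.
\end{equation}
\end{thm}

\pf Let $(\pi,V)$ be given. By (V1) and (V3) we have $V(u,g)=P_uV(u,g)P_{ug}$. So (V1)--(V3) say that $\nu(v_{u,g})=V(u,g)$ defines a $^*$-representation of $\h_Y$.

By Lemma \ref{lem:rel}, formula \eqref{eq:int} for representatives $(x,g)$ defines a linear map $\Phi$ on $E$. The formula then holds for all $(x,g)$, since replacing $(a,x,g)$ by $(\alpha_\gamma(a),x\gamma^{-1},\gamma g\gamma')$ changes neither $[a]$ nor $v_{\so(x),g}$. If $u\notin\so(x)\gm$, both $[a]*v_{u,g}$ and $\pi([a])V(u,g)$ vanish. This proves the first of the identities
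\[
\Phi(d*k)=\pi(d)\nu(k),\qquad\Phi(k*d)=\nu(k)\pi(d)\qquad(d\in D^\gm,\ k\in\h_Y).
\]
The second follows in the same way from \eqref{eq:r3} and (V4).

The space $E$ is spanned by the products $d*k$, and also by the products $k*d$. Hence $\Phi$ preserves adjoints, and $\Phi(d*f)=\pi(d)\Phi(f)$ and $\Phi(k*f)=\nu(k)\Phi(f)$ for $f\in E$. So $\Phi$ is a $^*$-representation. It extends $\pi$, and is therefore nondegenerate. The identity $\Phi(k*d)=\nu(k)\pi(d)$ shows that $\Phi$ determines $V$, and that the extension of $\Phi$ to $\h_Y$ agrees with $\nu$ on $\WW$.

Conversely, let $\Phi$ be given, and extend it to $E(D\oplus F)$ by Lemma \ref{lem:ext}. By part $ii)$ of that lemma, $V(u,g):=\Phi(v_{u,g})P_{ug}$ is bounded on $\HH$. It agrees with $\Phi(v_{u,g})$ on $\WW$. Lemma \ref{lem:rel} gives (V1)--(V4), and \eqref{eq:int} holds.

Comparing values at $g\gm$, we find that $T_g*1_{y\gm}$ is the sum of the $t_{u,g}$ over the finitely many $u\gm^g$ with $ug\in y\gm$. This proves \eqref{eq:mu}. The value of $1_{u\gm}*T_g*1_{ug\gm}$ at $g\gm$ is the characteristic function of $u\gm\cap ug\gm g^{-1}$. Under the intersection property this element is therefore $t_{u,g}$, which proves \eqref{eq:V}. \epf

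In the setting of \cite{P1}, formulas \eqref{eq:mu} and \eqref{eq:V} translate between our pairs and Palma's. Outside that setting $V$ can carry more information than $\mu$.

\begin{ex}
\label{ex:S3}
Let $G=S_3$ act on $X=Y=\{1,-1\}$ through the sign, with fibers $\mathbb C$, and let $\gm=\langle(12)\rangle$. Then $\gm$ acts freely, so the action is $\gm$-good, and $C_c(\a/\gm)=\mathbb C$. The classes are represented by the $(1,g)$ with $g\in A_3$, and spherical covariant pairs are just unitary representations $g\mapsto V(1,g)$ of $A_3$. For a $3$-cycle $g$, formula \eqref{eq:mu} reads $\mu(T_g)=V(1,g)+V(1,g^{-1})$. The two nontrivial characters of $A_3$ thus give inequivalent representations with the same pair $(\pi,\mu)$.

Here $u\gm\cap ug\gm g^{-1}=Y$, while $u\gm^g=\{u\}$. So freeness of the action of $\gm$, unlike that of $G$, does not imply the intersection property. This corrects \cite[Example 2.13]{P1}.
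\end{ex}

\subsection{Boundedness of the Hecke operators}

Let $(\pi,V)$ be a spherical covariant pair. For $u\in Y$, the pair $(\mathcal S_u,\gm_u)$ is a Hecke pair whose left coset counting function is $\ell(u,\cdot)$. Let $z_{u,s}\in\h(\mathcal S_u,\gm_u)$ be the characteristic function of $\gm_us\gm_u$ divided by $\ell(u,s)$. By (V1)--(V3) and the one-point case of Lemma \ref{lem:rel},
\[
\mu_u(z_{u,s})=V(u,s)|_{P_u\HH}\qquad(s\in\mathcal S_u)
\]
defines a unital $^*$-representation of $\h(\mathcal S_u,\gm_u)$. For $g\in G$ put
\[
\zeta_{u,g}=\Av_{s\in\mathcal S_u\cap g\gm g^{-1}}z_{u,s},\qquad m(g)=\sup_{u\in Y}\|\mu_u(\zeta_{u,g})\|^{1/2}\in[0,\infty].
\]
Note that $\|z_{u,s}\|_1=\|\zeta_{u,g}\|_1=1$.

\begin{thm}
\label{thm:bounded}
We have $\|V(u,g)\|^2=\|\mu_u(\zeta_{u,g})\|$ and
\[
\|\mu(T_g)\|\le L(g)\,m(g).
\]
If the action has the $\gm$-intersection property, then also $\|\mu(T_g)\|\ge\Delta(g)^{1/2}m(g)$. In that case $\mu$ is normed if and only if $m(g)<\infty$ for all $g$.
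\end{thm}

\pf By (V2) and (V3),
\[
V(u,g)V(u,g)^*=\Av_{\gamma\in\gm_{ug}}V(u,g\gamma g^{-1})=\mu_u(\zeta_{u,g})P_u.
\]
This gives the first claim, so $m(g)=\sup_u\|V(u,g)\|$. The lower bound now follows from \eqref{eq:V}.

For $y\in Y$ we have $1_{y\gm}*T_g=\sum_{u\gm^g\subseteq y\gm}t_{u,g}$. Evaluating at $(y,h)$ and summing over $h\gm$ gives $\sum_{u\gm^g\subseteq y\gm}\ell(u,g)=L(g)$. Also, $u\gm^g\mapsto ug\gm^{g^{-1}}$ is a bijection from $Y/\gm^g$ onto $Y/\gm^{g^{-1}}$. Hence, for $w,w'\in\WW$,
\[
\sum_{u\gm^g}\ell(u,g)\|P_uw'\|^2=L(g)\|w'\|^2,\qquad\sum_{u\gm^g}\ell(ug,g^{-1})\|P_{ug}w\|^2=R(g)\|w\|^2.
\]
By \eqref{eq:mu} and the Cauchy--Schwarz inequality,
\begin{align*}
|\langle\mu(T_g)w,w'\rangle|&\le m(g)\sum_{u\gm^g}\kappa(u,g)\|P_{ug}w\|\,\|P_uw'\|\\
&\le m(g)\big(\Delta(g)L(g)R(g)\big)^{1/2}\|w\|\,\|w'\|.
\end{align*}
The square root equals $L(g)$. \epf

\begin{cor}
\label{cor:auto}
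Suppose that each $G$-orbit in $Y$ satisfies one of the following:
\begin{itemize}
\item[i)] it contains at least one point $y$ with $\gm_y=\{e\}$;
\item[ii)] at each of its points $u$, all unital $^*$-representations of $\h(\mathcal S_u,\gm_u)$ are contractive for $\|\cdot\|_1$. This holds if $\gm_u$ is normal or of finite index in $\mathcal S_u$.
\end{itemize}
Then $E$ has an enveloping $C^*$-algebra, and $\|\mu(f)\|\le\|f\|_1$ for every nondegenerate $^*$-representation of $E$ and every $f\in\h(G,\gm)$.
\end{cor}

\pf We have $\|\pi([a])\|\le\|a\|$, since $[a]^*[a]=[a^*a]$ lies in a $C^*$-algebra. By \eqref{eq:int} and Theorem \ref{thm:bounded}, it is enough to show that every $V(u,g)$ is a contraction.

In case $i)$, (V2) and (V3) give $V(y,h)^*V(y,hg)=V(yh,g)$ for all $g,h$. Taking $g=e$ shows that each $V(y,h)$ is a partial isometry. So $\|V(yh,g)\|\le1$.

In case $ii)$ we use $\|\zeta_{u,g}\|_1=1$. If $\gm_u$ is normal, the $z_{u,s}$ are unitary. If it has finite index, let $C$ be the largest norm of the finitely many $z_{u,s}$ in a given representation. As $z_{u,s}z_{u,s}^*$ is an average of such elements, $C^2\le C$. \epf

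\section{Crossed products for free actions}
\label{sec:free}

Now let $G$ act freely on $Y$. The action is then $\gm$-good and has the $\gm$-intersection property. Moreover $\kappa(u,g)=\Delta(g)^{1/2}$, and (V3) becomes $V(u,g)V(ug,s)=V(u,gs)$.

\subsection{Covariance}

\begin{thm}
\label{thm:free}
Let $\pi$ be a nondegenerate $^*$-representation of $C_c(\a/\gm)$, and $\mu$ a unital pre-$^*$-representation of $\h(G,\gm)$ on $\WW$. Then $(\pi,\mu)$ is associated to a nondegenerate $^*$-representation of $E$, that is, covariant in the sense of \cite{P1}, if and only if
\begin{itemize}
\item[\rm(F1)] $P_u\,\mu(T_g)P_y=0$ whenever $y\notin u\gm g\gm$;
\item[\rm(F2)] $\pi([a])\mu(T_g)P_{\so(x)g}=P_{\ra(x)}\mu(T_g)\pi([\alpha_{g^{-1}}(a)])$ for $a\in\a_x$.
\end{itemize}
In that case $\mu$ is normed.
\end{thm}

\pf Necessity follows from \eqref{eq:mu}, \eqref{eq:V} and (V4). The last claim follows from Corollary \ref{cor:auto}.

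Assume (F1) and (F2). Put $A_g=\Delta(g)^{-1/2}\mu(T_g)$, so that $A_g^*=A_{g^{-1}}$, and put $V(u,g)=P_uA_gP_{ug}$. These operators are bounded by Lemma \ref{lem:ext} $ii)$, and they satisfy (V1), (V2) and (V4). By freeness, the projections $P_{uh}$ for distinct cosets $h\gm$ are orthogonal. So (F1) gives
\begin{equation}
\label{eq:row}
P_uA_g=\sum_{h\gm\subseteq\gm g\gm}V(u,h)\quad\text{on }\WW.
\end{equation}

We first prove (V3) on average, and then show that the variance is zero. Fix $u,g,s$ and let
\[
Z=\{(h\gm,k\gm):h\in\gm g\gm,\ h^{-1}k\in\gm s\gm\},\qquad W_{h,k}=V(u,h)V(uh,h^{-1}k).
\]
Then $|Z|=L(g)L(s)$. The number of pairs in $Z$ with second entry $k\gm$ is $n(k)=(T_g*T_s)(k\gm)$, and $A_gA_s=\sum_{\gm k\gm}n(k)A_k$. Multiply this identity by $P_u$ on the left and by $P_{uk}$ on the right. Using \eqref{eq:row}, we get
\begin{equation}
\label{eq:mean}
\sum_{h\gm\,:\,(h\gm,k\gm)\in Z}W_{h,k}=n(k)V(u,k).
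\end{equation}
The case $s=g^{-1}$, $k=e$ says that, for all $u$ and $g$,
\begin{equation}
\label{eq:square}
\sum_{h\gm\subseteq\gm g\gm}V(u,h)V(u,h)^*=L(g)P_u.
\end{equation}
Applying \eqref{eq:square} twice gives $\sum_ZW_{h,k}W_{h,k}^*=|Z|P_u$. By \eqref{eq:mean} and \eqref{eq:square},
\[
\sum_ZW_{h,k}V(u,k)^*=\sum_ZV(u,k)V(u,k)^*=\sum_{\gm k\gm}n(k)L(k)P_u=|Z|P_u.
\]
Consequently
\[
\sum_Z\big(W_{h,k}-V(u,k)\big)\big(W_{h,k}-V(u,k)\big)^*=0.
\]
Every term is positive, so every term vanishes. The term with $(h,k)=(g,gs)$ gives (V3).

Theorem \ref{thm:good} now provides a representation of $E$. Let $(\pi,\mu')$ be its associated pair. Then $\mu'$ satisfies (F1) and \eqref{eq:V}, and hence \eqref{eq:row} with the same $V$. So $\mu'=\mu$. \epf

Take $X=Y=G$ with fibers $\mathbb C$. Then (F2) is automatic, and (F1) is the support condition of \cite[Lemma 1.3 (iii)]{aHKR}. That paper omits $\Delta$ from the involution, so its representation is $T_g\mapsto A_g$. A pair is called there a \emph{matrix unit pair} if the operators $P_uA_{u^{-1}y}P_y$ are matrix units. We have just proved that the support condition implies this. By \cite[Proposition 1.4]{aHKR}, the support condition alone therefore characterizes their covariant pairs. The next example answers the question raised after \cite[Remark 1.2]{aHKR}.

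\begin{ex}
A matrix unit pair need not be covariant. Let $G=\mathbb Z\rtimes\{\pm1\}$ and $\gm=\{\pm1\}$. Then $G/\gm=\mathbb Z$, and double cosets correspond to distances $n\ge0$. We have $T_1*T_1=T_2+2T_0$ and $T_1*T_n=T_{n+1}+T_{n-1}$ for $n\geq2$. So $\h(G,\gm)$ is the polynomial algebra in $T_1$, and $T_n=q_n(T_1)$ with $q_n$ monic of degree $n$.

Let $S$ be the shift on $\ell^2(\mathbb Z)$ and $\pi$ the multiplication representation. Define a $^*$-representation by $\mu(T_1)=S+S^*+1$. If $|i-j|=n$, the $(i,j)$ entry of $q_n(S+S^*+1)$ is $1$. So $(\pi,\mu)$ is a matrix unit pair. But $\mu(T_1)$ has nonzero diagonal, so (F1) fails.
\end{ex}

\begin{ex}
Freeness cannot be dropped from Theorem \ref{thm:free}. Let $G=S_4$ act on the set $X=Y$ of two-element subsets of $\{1,2,3,4\}$, with fibers $\mathbb C$, and let $\gm$ be the stabilizer of $4$. Put $u=\{1,2\}$ and $g=(34)$. On $\HH=\mathbb C$ let $P_u=1$, and let $\mu$ be the character $\mu(T_h)=L(h)$. Then (F1) and (F2) hold, since $ug=u$ and $G=\gm\cup\gm g\gm$. If this pair came from a representation, \eqref{eq:mu} would give $V(u,g)=\mu(T_g)=3$. But $V(u,g)$ is a contraction, by the proof of Corollary \ref{cor:auto}.
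\end{ex}

\subsection{Katayama duality}

Let $\b$ be a Fell bundle over $G$. As in \cite[Example 2.15]{P1}, let $\a=\b\times G$ over the groupoid $X=G\times G$, with $\so(s,t)=t$ and $\ra(s,t)=st$. For $b\in\b_s$ and $c\in\b_r$ the operations and the dual action are
\[
(b,rt)(c,t)=(bc,t),\qquad(b,t)^*=(b^*,st),\qquad\alpha_g(b,t)=(b,tg^{-1}).
\]
This action is free, and $C_c(\a/\gm)$ is the algebra $C_c(\b\times G/\gm)$ of Echterhoff and Quigg \cite{EQ}. We write $[b,t]$ for $[(b,t)]$. Let $\mathcal F\subseteq\mathcal K=\mathcal K(\ell^2(G/\gm))$ be the span of the matrix units $\varepsilon_{t\gm,t'\gm}$.

About the reduced crossed product $C_r^*(\a/\gm)\times_{\alpha,r}G/\gm$ of \cite{P2} we need one fact, proved there. It is a $C^*$-completion of $E$ on which $f\mapsto f(\gm)$ extends to a faithful conditional expectation onto $C_r^*(\a/\gm)$.

\begin{thm}
\label{thm:katayama}
There is a $^*$-isomorphism
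\[
C_c(\b\times G/\gm)\times_\alpha^{alg}G/\gm\;\cong\;C_c(\b)\odot\mathcal F
\]
that sends $[b,t]$ to $b\otimes\varepsilon_{st\gm,t\gm}$ for $b\in\b_s$. The $C^*$-completions of this crossed product are exactly the algebras $A\otimes\mathcal K$, where $A$ is a $C^*$-completion of $C_c(\b)$. Its enveloping $C^*$-algebra is $C^*(\b)\otimes\mathcal K$, and
\[
C_r^*(\b\times G/\gm)\times_{\alpha,r}G/\gm\;\cong\;C_r^*(\b)\otimes\mathcal K.
\]
\end{thm}

\pf The element $\mathsf e(t,t')=v_{t,t^{-1}t'}$ depends only on $t\gm$ and $t'\gm$. By \eqref{eq:r1} and \eqref{eq:r2} these elements are matrix units. For $b\in\b_s$ put
\[
\Psi(b\otimes\varepsilon_{t\gm,t'\gm})=[b,s^{-1}t]*\mathsf e(s^{-1}t,t')=\mathsf e(t,st')*[b,t'],
\]
where the second equality is \eqref{eq:r3}. The classes of the pairs $((s,t),g)$ correspond bijectively to the triples $(s,t\gm,tg\gm)$. So $\Psi$ is a linear bijection onto $E$, by Lemma \ref{lem:rel}.

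The adjoint of the second expression is $[b^*,st']*\mathsf e(st',t)=\Psi(b^*\otimes\varepsilon_{t'\gm,t\gm})$. For $c\in\b_r$ we have
\begin{align*}
\Psi(b\otimes\varepsilon_{t\gm,t'\gm})*\Psi(c\otimes\varepsilon_{t'\gm,t''\gm})
&=[b,s^{-1}t]*\mathsf e(s^{-1}t,rt'')*[c,t'']\\
&=\mathsf e(t,srt'')*[b,rt'']*[c,t'']\\
&=\Psi(bc\otimes\varepsilon_{t\gm,t''\gm}),
\end{align*}
and the product is zero if the two middle cosets differ. So $\Psi^{-1}$ is the required isomorphism.

Consider a $C^*$-seminorm on $C_c(\b)\odot\mathcal F$. By the $C^*$-identity its value on $f\otimes\varepsilon_{i,j}$ does not depend on $i,j$, and this defines a $C^*$-seminorm on $C_c(\b)$. Let $A$ be the Hausdorff completion. Each finite matrix algebra $M_n(A)$ then maps to the Hausdorff completion of $C_c(\b)\odot\mathcal F$. The map is isometric on a corner, and closed ideals of $M_n(A)$ have the form $M_n(I)$, so it is injective. The completion is therefore $A\otimes\mathcal K$. This proves the claims about all completions and about the enveloping one.

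In particular the reduced crossed product is $A\otimes\mathcal K$ for some completion $A$. Compose its expectation with the faithful expectation on $C_r^*(\a/\gm)$ that restricts sections to the units. On the corner $A\otimes\varepsilon_{\gm,\gm}$ we get a faithful conditional expectation $A\to\b_e$ that vanishes on $\b_s$ for $s\ne e$. The only completion of $C_c(\b)$ with such an expectation is $C_r^*(\b)$ \cite[Chapter 19]{Exel}. \epf

Let $\delta$ be a nondegenerate coaction of $G$ on a $C^*$-algebra $A$. Then $A$ is a completion of $C_c(\b)$, where $\b$ is the bundle of spectral subspaces. Write $A\times_\delta G/\gm$ for the closure of $C_c(\b\times G/\gm)$ in $A\otimes\mathcal K$. Theorem \ref{thm:katayama} provides a unique $C^*$-norm on the crossed product for which $\Psi^{-1}$ extends to an isomorphism
\[
(A\times_\delta G/\gm)\times_{\widehat\delta}G/\gm\;\cong\;A\otimes\mathcal K(\ell^2(G/\gm)).
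\]
This is the duality proposed in \cite{P1,P2}.

\section{Examples concerning enveloping $C^*$-algebras}
\label{sec:examples}

If $\h(G,\gm)$ is a $BG^*$-algebra, then $\mu$ is always normed \cite[Section 3.4]{P1}, and the full crossed products of \cite{P2} exist. Our first example shows that the existence of $C^*(G,\gm)$ gives neither conclusion, even for a transitive action. It builds on the unbounded characters of the Hecke algebra of the infinite dihedral group (see \cite{KLQ}).

\begin{thm}
Let $G$ be the group of maps $z\mapsto az+b$ with $a\in\mathbb Q^\times$ and $b\in\mathbb Q$, and let $\gm=\{e,\sigma\}$, where $\sigma(z)=-z$.
\begin{itemize}
\item[i)] $C^*(G,\gm)$ exists and equals $C^*(L^1(G,\gm))$.
\item[ii)] There is a transitive $\gm$-good action with the $\gm$-intersection property whose crossed product has no enveloping $C^*$-algebra, and has an irreducible representation for which $\mu$ is not normed. In particular $\h(G,\gm)$ is not a $BG^*$-algebra.
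\end{itemize}
\end{thm}

\pf $i)$ Write $\tau_b(z)=z+b$ and $\eta_a(z)=az$. Take a unital $^*$-representation of $\h(G,\gm)$, and let $V(g)$ be the image of $T_g/L(g)$. Then
\[
V(g)^*=V(g^{-1}),\qquad2V(g)V(s)=V(gs)+V(g\sigma s).
\]
Since $\eta_a$ commutes with $\sigma$, the operator $V(\eta_a)$ is unitary, and $V(\eta_ag\eta_{a'})=V(\eta_a)V(g)V(\eta_{a'})$. Hence $V(\tau_b)$ and $V(\tau_{2b})$ have the same norm $C$. From $\sigma\tau_b\sigma=\tau_{-b}$ we see that $V(\tau_b)$ is self-adjoint and that $2V(\tau_b)^2=V(\tau_{2b})+1$. So $2C^2\le C+1$, that is, $C\le1$. Every $g$ has the form $\tau_b\eta_a$, so the representation is contractive for $\|\cdot\|_1$.

$ii)$ Let $X=Y=\mathbb Q_{>0}$ with fibers $\mathbb C$. For $g(z)=az+b$ put $ug=u|a|$. All conjugates of $\gm$ act trivially, so both hypotheses hold. Let $\pi$ be the multiplication representation on $\ell^2(Y)$, and for $\lambda>0$ put
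\[
V(u,g)=\cosh(\lambda ub)\,\varepsilon_{u,u|a|}.
\]
Properties (V1), (V2) and (V4) are immediate. If $s(z)=a'z+b'$, the translation parts of $gs$ and $g\sigma s$ are $b\pm ab'$. So (V3) is the identity
\[
2\cosh(\lambda ub)\cosh(\lambda uab')=\cosh(\lambda u(b+ab'))+\cosh(\lambda u(b-ab')).
\]
The image of the resulting representation contains all the matrix units, so it is irreducible. The fixed element of $E$ that is sent to $V(1,\tau_1)$ has norm $\cosh\lambda$ in this representation, which is unbounded in $\lambda$. For each $\lambda$, the operator $\mu(T_{\tau_1})$ is diagonal with entries $2\cosh(\lambda u)$, so it is unbounded. \epf

The second example goes in the opposite direction. It uses a hermitian covariant representation with $D=\mathbb C$ and a form of signature $(3,1)$.

\begin{thm}
Let $G=\langle s_1,\dots,s_4\mid s_i^2=(s_is_j)^3=e\rangle$ and $\gm=\{e,s_1\}$. Then $\h(G,\gm)$ is a $BG^*$-algebra and $C^*(G,\gm)$ exists, but the canonical map $C^*(G,\gm)\to C^*(L^1(G,\gm))$ is not injective.
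\end{thm}

\pf Put $p_i=(1+s_i)/2\in\mathbb C[G]$ and $p=p_1$. We identify $\h(G,\gm)$ with $p\,\mathbb C[G]\,p$ by $T_g/L(g)\mapsto pgp$, so that $\|pgp\|_1=1$. The element $g_i=s_1s_i$ satisfies $g_ipg_i^{-1}=p_i$, and $g_1=e$. Let
\[
x_{ij}=pg_i^{-1}g_jp=g_i^{-1}p_ip_jg_j,\qquad\text{so that}\quad x_{ij}^*=x_{ji}.
\]
The $p_i$ generate $\mathbb C[G]$ as a unital algebra, and
\[
p\,p_{i_1}\cdots p_{i_k}\,p=x_{1i_1}x_{i_1i_2}\cdots x_{i_k1}.
\]
Hence the $x_{ij}$ generate $\h(G,\gm)$.

For $i\ne j$ the elements $s_i,s_j$ satisfy the relations of $S_3$. In each irreducible representation of $S_3$, the element $p_ip_jp_i$ acts as $p_i$ or as $p_i/4$. So the self-adjoint element
\[
y=p-x_{ij}x_{ij}^*=g_i^{-1}(p_i-p_ip_jp_i)g_i\in\h(G,\gm)
\]
satisfies $y=\frac43y^*y$. It follows that every $x_{ij}^*$ is a contraction in every pre-$^*$-representation of $\h(G,\gm)$. This proves the first two claims.

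Now give $\VV=\mathbb C^4$, with basis $\beta_1,\dots,\beta_4$, the hermitian form with $(\beta_i\mid\beta_i)=2$ and $(\beta_i\mid\beta_j)=-1$ for $i\ne j$. The reflections $r_i\xi=\xi-(\xi\mid\beta_i)\beta_i$ preserve the form and define the geometric representation of the Coxeter group $G$ \cite[Section 5.3]{Hum}. Let $U$ be its twist by the sign character, so that $U_{s_i}=-r_i$. Then $p$ acts as the self-adjoint projection onto $\VV^\gm=\mathbb C\beta_1$. Therefore
\[
\chi(pgp)=\tfrac12(U_g\beta_1\mid\beta_1)
\]
is a one-dimensional $^*$-representation of $\h(G,\gm)$.

The vector $\beta=\beta_2+\beta_3+\beta_4$ is fixed by $r_2$, $r_3$ and $r_4$. A direct computation gives
\[
r_1r_2\beta_1=\beta_2,\qquad r_2r_3r_4r_3\beta_2=\beta_2+2\beta.
\]
For $h_n=(s_2s_3s_4s_3)^ns_1s_2$ we get $U_{h_n}\beta_1=\beta_2+2n\beta$, and so
\[
\chi(ph_np)=-3n-\tfrac12,\qquad\text{while}\quad\|ph_np\|_1=1.
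\]
Thus $\chi$ is a character of $C^*(G,\gm)$ that does not factor through $C^*(L^1(G,\gm))$. \epf

\end{document}
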